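\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\tr}{\op{tr}}
\newcommand{\an}{\op{an}}

\begin{document}

\begin{center}
{\LARGE\sf Dehn twists and the density of monodromy\\[4pt]
on non-abelian cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of the two density theorems of Katzarkov, Pantev
and Simpson, for families of curves with hyperelliptic monodromy and for
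Lefschetz pencils. Both follow from one condition on the homology classes
of a finite set of simple closed curves. The proof works in every rank,
odd or even, and in every genus $g\geq 3$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

All varieties below are complex and quasi-projective. Consider a smooth
projective family $f:X\to B$ of connected curves of genus $g\geq 2$ over
a connected base, and a point $o\in B$. Write
\[
\Gamma=\op{im}\big[\op{mon}:\pi_1(B,o)\to\op{Map}(X_o)\big]
\]
for its monodromy group, a subgroup of the mapping class group of the
fiber. This group acts on the Betti moduli space
\[
M_B(X_o,n)=\op{Hom}(\pi_1(X_o),\op{GL}(n,\C))/\!/\op{GL}(n,\C).
\]
Under the Riemann--Hilbert correspondence the action becomes the
monodromy of the non-abelian Gauss--Manin connection $\nabla^n_{DR}$ on
the relative moduli space $M_{DR}(X/B,n)\to B$ of flat bundles of rank
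$n$ \cite[Sections 7 and 8]{simpson}.

For the whole mapping class group and compact coefficient groups, the
corresponding action is ergodic on each component, by work of Goldman
\cite{goldman97} and Pickrell and Xia \cite{px}. Katzarkov, Pantev and
Simpson \cite{kps} proved Zariski density for two classes of monodromy
groups which may have infinite index. To state the first result, let
$\Delta(X_o)\subset\op{Map}(X_o)$ be the hyperelliptic mapping class
group, that is, the centralizer of the involution of a topological
branched double cover $X_o\to\PP^1$.

\begin{thm}\label{thm-A}
Suppose that $g\geq 3$ and that $\Gamma$ contains a finite index
subgroup of a conjugate of $\Delta(X_o)$. Then for every $n\geq 1$:
\begin{description}
\item[{\rm (i)}] Every $\Gamma$-invariant meromorphic function on
$M_B(X_o,n)^{\an}$ is constant, and so is every
$\nabla^n_{DR}$-invariant meromorphic function on $M_{DR}(X/B,n)^{\an}$.
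\item[{\rm (ii)}] Some $\Gamma$-orbit is Zariski dense in $M_B(X_o,n)$,
and some leaf of $\nabla^n_{DR}$ is Zariski dense in $M_{DR}(X/B,n)$.
\end{description}
\end{thm}

The second result concerns hyperplane sections of a surface.

\begin{thm}\label{thm-B}
Let $\cO_Z(1)$ be an ample line bundle on a smooth projective surface $Z$
with $b_1(Z)=0$. There is an integer $\ell$, depending only on $Z$ and
$\cO_Z(1)$, with the following property. If $k\geq\ell$ and $f:X\to B$
is the family of smooth members of any Lefschetz pencil in $|\cO_Z(k)|$,
then {\rm (i)} and {\rm (ii)} hold for every $n\geq 1$.
\end{thm}

These are the main theorems of \cite{kps}, where $n$ is assumed odd and
$g$ sufficiently large. We deduce both from the following statement, in
which $T_c$ is the Dehn twist along $c$ and $\langle\ ,\ \rangle$ is the
algebraic intersection number.

\begin{thm}\label{thm-C}
Let $c_1,\dots,c_r$ be oriented nonseparating simple closed curves on a
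closed oriented surface $\Sigma$ of genus $g\geq 3$. Assume that their
classes span $H_1(\Sigma,\C)$, and that the graph joining $i$ to $j$ when
$\langle c_i,c_j\rangle\neq 0$ is connected. Let
$\Gamma\subset\op{Map}(\Sigma)$ be a subgroup containing a positive power
of each $T_{c_i}$, and let $n\geq 1$. Then every $\Gamma$-invariant
meromorphic function on $M_B(\Sigma,n)^{\an}$ is constant, and some
$\Gamma$-orbit lies in no proper closed analytic subset of
$M_B(\Sigma,n)^{\an}$.
\end{thm}

The proof in \cite{kps} linearizes the action at a representation of a
finite dihedral Heisenberg group, and determines the Zariski closure of
the resulting linear group. This takes explicit computations in twisted
homology, Deligne's semisimplicity theorem, the classification of simple
Lie algebras and, for pencils, a degeneration producing a hyperelliptic
handle. A separate argument then passes from invariant functions to
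orbits. Recently Banerjee \cite{banerjee} proved density and ergodicity
for sufficiently ample pencils with semisimple coefficient groups, with no
condition on $b_1(Z)$. His proof is an induction over subsurfaces. It
uses a theorem of Pickrell and Xia, a detailed study of the vanishing
cycles as curves, and the passage from functions to orbits in \cite{kps}.
We do not recover his results.

The proof given here needs none of these steps. Its inputs are the
irreducibility of $M_B$, Goldman's formula for twist flows, Kronecker's
theorem, and the vanishing of $H^1(\PP^2,\cO(j))$. About vanishing cycles
we need only the classical facts on their homology classes.

Several of the ideas are borrowed. Replacing Dehn twists by twist flows,
and so reducing to the differentials of trace functions, is the method of
Goldman and Xia \cite{gx} for $\op{SU}(2)$. Goldman \cite{goldman04} used
the unitary locus to control meromorphic functions. Funar and March\'e
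\cite{fm}, whose argument is the closest to ours, expanded
$\op{SU}(2)$-traces at the trivial representation and used Zariski density
in homology in order to treat the Johnson subgroup. In rank $n$ such an
expansion leads to the question of whether a linear space of matrices is
determined to first order by its characteristic polynomial. For general
spaces of dimension at least three this is a theorem of Reichstein and
Vistoli \cite{rv}, proved by a computation with $q$-trinomial
coefficients. We prove the case we need in a few lines, using the
principal $\liesl_2$.

Section~\ref{sec-flows} reduces density to a spanning property of trace
functions, and Section~\ref{sec-sl2} reduces that property to ordinary
homology. The three theorems are proved in Section~\ref{sec-proofs}.
Section~\ref{sec-remarks} comments on the hypotheses.

\section{Preliminary reductions}\label{sec-prelim}

Fix $n\geq 1$ and a closed oriented surface $\Sigma$ of genus $g\geq 3$.
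A \emph{curve} will mean an isotopy class of oriented nonseparating simple
closed curves on $\Sigma$. There are countably many. Put
\[
H=H_1(\Sigma,\C),\qquad R=\op{Hom}(\pi_1(\Sigma),\op{GL}(n,\C)),
\qquad M=M_B(\Sigma,n).
\]
For a curve $c$ and an integer $k\geq 1$, let $\tau_{c,k}$ be the regular
function $[\rho]\mapsto\tr(\rho(c)^k)$ on $M$. We use two standard facts.

\medskip\noindent
{\bf The moduli space.} The variety $M$ is irreducible
\cite[Theorem 11.1]{simpson}. The classes of irreducible representations
form a smooth dense Zariski open subset $M^s\subset M$, and its preimage
$R^s\subset R$ is a principal $\op{PGL}(n,\C)$-bundle over $M^s$ (see
\cite{goldman84}, \cite{sikora}). In particular $M^s$ and $R^s$ are
connected complex manifolds.

\medskip\noindent
{\bf Goldman's formula.} Given a curve $c$, choose standard generators
$a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma)$, with relation
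$\prod a_ib_ia_i^{-1}b_i^{-1}=1$, so that $a_1$ represents $c$. Let
$\rho\in R^s$ and $A=\rho(a_1)$. If $z$ is an invertible matrix commuting
with $A$, define $\rho_z\in R$ by replacing $\rho(b_1)$ with $\rho(b_1)z$
and keeping the images of the other generators. Then
\begin{equation}\label{eq-twist}
T_c^{\,j}[\rho]=[\rho_{A^{\pm j}}]\qquad (j\in\Z),
\end{equation}
where the sign depends only on conventions. Poincar\'e duality and the
trace form give $M^s$ a holomorphic symplectic form \cite{goldman84}. Let
$V_{c,k}$ be the Hamiltonian vector field of $\tau_{c,k}$. By
\cite[Section 4]{goldman86} (see also \cite[Section 4]{gx}),
\begin{equation}\label{eq-goldman}
V_{c,k}([\rho])=\pm k\,\frac{d}{ds}\Big|_{s=0}[\rho_{\exp(sA^k)}].
\end{equation}

\subsection{Twist flows and dense actions}\label{sec-flows}

We say that a matrix in $\op{GL}(n,\C)$ with eigenvalues
$\lambda_1,\dots,\lambda_n$ has \emph{independent eigenvalues} if
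$\lambda_1^{e_1}\cdots\lambda_n^{e_n}\neq 1$ for all nonzero $e\in\Z^n$.
The eigenvalues are then distinct. If the matrix is also unitary, then by
Kronecker's theorem each of its positive powers generates a dense subgroup
of the maximal torus of $\op{U}(n)$ containing it.

\begin{prop}\label{prop-dense}
Let $\Gamma\subset\op{Map}(\Sigma)$ be a subgroup and let $\cC$ be a set
of curves, such that $\Gamma$ contains a positive power of $T_c$ for each
$c\in\cC$. Suppose that the differentials $d\tau_{c,k}$, with $c\in\cC$
and $k\geq 1$, span the cotangent space at some point of $M^s$. Then the
conclusions of Theorem~\ref{thm-C} hold for $\Gamma$.
\end{prop}

\begin{proof}
We first choose the class $x\in M^s$ of a unitary representation such that
\begin{description}
\item[(a)] the fields $V_{c,k}$, with $c\in\cC$ and $k\geq 1$, span
$T_xM^s$;
\item[(b)] the holonomy of $x$ along every curve has independent
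eigenvalues.
\end{description}
By hypothesis, (a) fails only on a proper analytic subset of $M^s$. For a
curve $c$ and a nonzero $e\in\Z^n$, the expression
\[
\prod_{s\in S_n}\big(\lambda_{s(1)}^{e_1}\cdots\lambda_{s(n)}^{e_n}-1\big)
\]
in the eigenvalues of $\rho(c)$ is a regular function on $M$. It is not
identically zero, since we may send $a_1=c$ to any invertible matrix and
the other generators to $1$. So (a) and (b) hold outside countably many
proper analytic subsets of the connected manifold $R^s$.

The unitary representations in $R^s$ form the fixed locus of the
antiholomorphic involution $\rho\mapsto{}^t\bar\rho^{\,-1}$. This locus is
not empty: send $a_1$ to a diagonal unitary matrix with distinct
eigenvalues, $a_2$ to the matrix of an $n$-cycle, and the other generators
to $1$. Like the fixed locus of any antiholomorphic involution, it is
given by $\mathbb{R}^d\subset\C^d$ in suitable local holomorphic
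coordinates. A proper analytic subset therefore meets it in a closed
nowhere dense set, and Baire's theorem provides $x$. Mapping classes
permute curves, so every point of $\Gamma x$ is unitary and
satisfies (b).

Let $U$ be a coordinate ball around $x$, small enough that finitely many
of the fields in (a) form a frame on $U$. Let $I\subset\cO(U)$ be the
ideal of holomorphic functions vanishing on $\Gamma x\cap U$. We claim
that
\begin{equation}\label{eq-I}
I=0.
\end{equation}
Take $h\in I$, $c\in\cC$ and $y=[\rho]\in\Gamma x\cap U$, with $\rho$
unitary. The centralizer of $A=\rho(c)$ is a complex torus
$D\cong(\C^\times)^n$. Let $K$ be its maximal compact subgroup. If
$T_c^m\in\Gamma$ with $m>0$, then by \eqref{eq-twist} we have
$[\rho_z]\in\Gamma x$ for all $z$ in the group generated by $A^m$, which
is dense in $K$. So the holomorphic function $z\mapsto h([\rho_z])$,
defined near $1\in D$, vanishes on $K$. Its differential at $1$ vanishes
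on $\op{Lie}K$, hence on the complex span $\op{Lie}D$, which contains
$A^k$. By \eqref{eq-goldman}, $(V_{c,k}h)(y)=0$.

Thus $I$ is stable under all the fields in (a). They contain a frame, so
$I$ is stable under the coordinate derivatives. All Taylor coefficients at
$x$ of any $h\in I$ therefore vanish, and \eqref{eq-I} follows.

We may take $U$ as small as we like. By \eqref{eq-I}, a closed analytic
subset of $M^{\an}$ containing $\Gamma x$ contains a neighborhood of $x$.
Since $M^s$ is connected and dense, the subset is all of $M^{\an}$.
Finally let $F$ be an invariant meromorphic function. The points where $F$
is not holomorphic form an invariant proper closed analytic subset, which
cannot contain $x$ by what we just proved. For small $U$ we get
$F-F(x)\in I$. So $F$ is constant on $U$, and hence everywhere.
\end{proof}

\subsection{The principal $\liesl_2$}\label{sec-sl2}

It remains to find one point where the differentials span. We look for it
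on a line through the trivial representation.

Fix standard generators $a_i,b_i$. Their classes form a basis of $H$, so
$E=\op{Hom}(H,\gl_n)$ is the space of $2g$-tuples of matrices, and
$R\subset E$. Let $p:H\to\liesl_2$ be a linear map sending $a_1,a_2,a_3$
to a basis and the other generators to zero. This is where we need
$g\geq 3$. Let $\alpha\in E$ be the composite of $p$ with the irreducible
representation $\liesl_2\to\gl_n$.

\begin{lem}\label{lem-rigid}
Suppose that $\beta\in E$ satisfies $\tr(\alpha(v)^k\beta(v))=0$ for all
$v\in H$ and all $k\geq 0$. Then there is $\xi_0\in\gl_n$ with
$\beta(v)=[\xi_0,\alpha(v)]$ for all $v$.
\end{lem}

\begin{proof}
Put $\Omega=H\setminus\ker p$. A nonzero element of $\liesl_2$ is
semisimple or nilpotent. In the irreducible representation it acts with
$n$ distinct eigenvalues in the first case, and as a single Jordan block
in the second. So for $v\in\Omega$ the kernel of the map
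$\xi\mapsto[\xi,\alpha(v)]$ on $\gl_n$ has the basis
$1,\alpha(v),\dots,\alpha(v)^{n-1}$. The image $\mathcal{Q}_v$ of this map
is the orthogonal complement of its kernel for the trace form. We obtain
an exact sequence of algebraic vector bundles
\[
0\longrightarrow\cO_\Omega^{\oplus n}\longrightarrow
\gl_n\otimes\cO_\Omega\xrightarrow{\ [\,\cdot\,,\alpha]\ }
\mathcal{Q}\longrightarrow 0,
\]
and the hypothesis says that $\beta$ is a section of $\mathcal{Q}$. Since
$\Omega\cong(\mathbb{A}^3\setminus 0)\times\ker p$, we have
\[
H^1(\Omega,\cO_\Omega)=
\Big(\bigoplus_{j\in\Z}H^1(\PP^2,\cO(j))\Big)\otimes\C[\ker p]=0.
\]
Hence $\beta(v)=[\xi(v),\alpha(v)]$ for some regular map
$\xi:\Omega\to\gl_n$. As $\ker p$ has codimension three, $\xi$ extends to
a polynomial map on $H$. Comparing the terms of degree one in $v$ gives
$\beta(v)=[\xi(0),\alpha(v)]$.
\end{proof}

\begin{prop}\label{prop-span}
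Let $\cC$ be a set of curves such that no nonzero homogeneous polynomial
on $H$ vanishes on all of their classes. Then the differentials
$d\tau_{c,k}$, with $c\in\cC$ and $k\geq 1$, span the cotangent space at
some point of $M^s$.
\end{prop}

\begin{proof}
Let $\mathbf{1}\in E$ be the tuple of identity matrices. Represent each
$c\in\cC$ by a word $w_c$ in the generators. We can evaluate $w_c$ on any
tuple of invertible matrices, whether or not the tuple lies in $R$. For
$\eta\in E$ we have $w_c(\mathbf{1}+t\eta)=1+t\,\eta(c)+O(t^2)$. So the
function
\[
F_{c,k}(t,\eta)=
\tr\left(\Big(\frac{w_c(\mathbf{1}+t\eta)-1}{t}\Big)^{k}\right)
\]
extends holomorphically across $t=0$, with
$F_{c,k}(0,\eta)=\tr(\eta(c)^k)$.

For small $t$, let $N_t\subset E$ be the common kernel of the
differentials at $\alpha$ of the functions $F_{c,k}(t,\cdot)$, for
$c\in\cC$ and $k\geq 1$. These functions are invariant under conjugation,
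so $N_t$ contains
\[
N=\{[\xi,\alpha]\mid\xi\in\gl_n\}.
\]
If $\beta\in N_0$, then for each $k\geq 1$ the homogeneous polynomial
$v\mapsto\tr(\alpha(v)^{k-1}\beta(v))$ vanishes on the classes of $\cC$,
and so it vanishes identically. By Lemma~\ref{lem-rigid}, $N_0=N$. In
other words, at $t=0$ finitely many of our differentials form a basis of
$(E/N)^\vee$. They remain a basis for small $t$, so $N_t=N$ for small $t$.

Fix such a $t\neq 0$ and put $\rho=\mathbf{1}+t\alpha$. This tuple
satisfies the surface relation because every $\rho(b_i)$ is the identity.
It is irreducible because it has the same invariant subspaces as
$\liesl_2$. Suppose that a tangent vector to $M^s$ at $[\rho]$ is killed
by all the $d\tau_{c,k}$, and lift it to $\beta\in T_\rho R^s\subset E$.
Each $F_{c,k}(t,\eta)$ is a linear combination of the functions
$\tr(w_c(\mathbf{1}+t\eta)^j)$ with $0\leq j\leq k$, so $\beta\in N_t=N$.
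Thus $\beta=[\xi,\alpha]=[\xi/t,\rho]$ is tangent to the conjugacy class
of $\rho$, and the original vector is zero.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Connected systems of curves}\label{sec-connected}

The remaining step is a variant of the usual argument with symplectic
transvections; compare \cite[Section 5]{deligne}.

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Choose $m>0$ with $T_{c_i}^m\in\Gamma$ for all $i$, and let $\cC$ be the
union of the $\Gamma$-orbits of the $c_i$. Since
$T_{\gamma c}=\gamma T_c\gamma^{-1}$, we have $T_c^m\in\Gamma$ for every
$c\in\cC$. Let $Y\subset H$ be the common zero set of the homogeneous
polynomials that vanish on the classes of $\cC$. It is a
$\Gamma$-invariant Zariski closed cone. By Propositions~\ref{prop-dense}
and~\ref{prop-span} it is enough to show that $Y=H$.

Because the graph is connected, we can number the curves so that each
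$c_i$ with $i>1$ has nonzero intersection number with an earlier one. Let
$W_i\subset H$ be the span of $c_1,\dots,c_i$. Clearly $W_1\subset Y$.
Suppose that $W_{i-1}\subset Y$, and let $v\in W_{i-1}$ satisfy
$\langle v,c_i\rangle\neq 0$. Then $Y$ contains the infinitely many points
\[
T_{c_i}^{\,mj}v=v\pm mj\langle v,c_i\rangle c_i\qquad(j\in\Z),
\]
and hence the whole line $v+\C c_i$. Such $v$ are dense in $W_{i-1}$, so
$W_i\subset Y$. By induction $H=W_r\subset Y$.
\end{proof}

The de Rham statements are a formal consequence.

\begin{lem}\label{lem-dR}
If the monodromy group $\Gamma$ of $f:X\to B$ satisfies the hypotheses of
Theorem~\ref{thm-C} for $\Sigma=X_o$, then statements {\rm (i)} and
{\rm (ii)} of Theorem~\ref{thm-A} hold for $f$.
\end{lem}

\begin{proof}
The Betti statements are contained in Theorem~\ref{thm-C}. Let
$\widetilde B$ be the universal cover of $B^{\an}$. By
\cite[Sections 7 and 8]{simpson}, the Riemann--Hilbert correspondence is
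an isomorphism
\[
M_{DR}(X/B,n)^{\an}\cong(\widetilde B\times M^{\an})/\pi_1(B,o),
\]
under which the leaves of $\nabla^n_{DR}$ are the images of the sets
$\widetilde B\times\{y\}$. The pullback to $\widetilde B\times M^{\an}$ of
a $\nabla^n_{DR}$-invariant meromorphic function does not depend on the
first variable. It is therefore a $\Gamma$-invariant meromorphic function
on $M^{\an}$, and so is constant.

Now let $\Gamma x$ be the orbit given by Theorem~\ref{thm-C}. The preimage
of the leaf through $x$ is $\widetilde B\times\Gamma x$, and a closed
analytic subset containing it contains every slice $\{b\}\times M^{\an}$.
So this leaf lies in no proper closed analytic subset, and in particular
in no proper closed algebraic subset.
\end{proof}

\subsection{Hyperelliptic monodromy}\label{sec-hyper}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
After changing the double cover $X_o\to\PP^1$ by a diffeomorphism of $X_o$,
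we may assume that $\Gamma\cap\Delta(X_o)$ has finite index in
$\Delta(X_o)$. Draw an embedded arc in $\PP^1$ through the $2g+2$ branch
points, and number them in order along it. For $1\leq i\leq 2g$, let $c_i$
be the preimage of the segment between the branch points $i$ and $i+1$,
with either orientation.

These simple closed curves form a chain: consecutive ones cross once, and
the others are disjoint. So the intersection graph is a path. The
intersection matrix has determinant $1$, so the $c_i$ are nonseparating
and form a basis of $H$. The covering involution preserves the orientation
of $X_o$ and maps each $c_i$ onto itself. Hence $T_{c_i}\in\Delta(X_o)$,
and a positive power of $T_{c_i}$ lies in $\Gamma$. Now apply
Lemma~\ref{lem-dR}.
\end{proof}

\subsection{Lefschetz pencils}\label{sec-lefschetz}

Consider a Lefschetz pencil in a very ample linear system on $Z$, with
smooth member $X_o$. Classical Picard--Lefschetz theory provides simple
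closed curves $\delta_1,\dots,\delta_\mu$ on $X_o$, the vanishing cycles,
with the following properties (see \cite[Chapters 2 and 3]{voisin} and
\cite[Chapter X, Section 9]{acg}):
\begin{description}
\item[(1)] the twists $T_{\delta_i}$ generate the monodromy group
$\Gamma$;
\item[(2)] the classes of the $\delta_i$ span the kernel of
$H_1(X_o,\C)\to H_1(Z,\C)$;
\item[(3)] up to sign, these classes lie in a single $\Gamma$-orbit.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Put $L=\cO_Z(1)$. A smooth member of $|\cO_Z(k)|$ has
$2g-2=k^2L^2+kL\cdot K_Z$. Choose $\ell$ so that, for all $k\geq\ell$, the
bundle $\cO_Z(k)$ is very ample and $g\geq 3$.

Since $b_1(Z)=0$, the $\delta_i$ span $H$ by (2). By (3) their classes are
all nonzero, so they are nonseparating. Let $c_1,\dots,c_r$ be the
vanishing cycles in one connected component of their intersection graph,
and let $W\subset H$ be their span. Each $\delta_i$ lies in $W$ or is
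orthogonal to $W$, and in both cases $T_{\delta_i}$ preserves $W$. By (1)
the subspace $W$ is $\Gamma$-invariant, so by (3) it contains every
$\delta_i$. Thus $W=H$, and Lemma~\ref{lem-dR} applies with the curves
$c_1,\dots,c_r$.
\end{proof}

\section{Further remarks}\label{sec-remarks}

\subsection{The hypotheses}

Neither condition on the curves in Theorem~\ref{thm-C} can be omitted. Let
$\Gamma$ be generated by the $T_{c_i}$. If the $c_i$ do not span $H$, take
a nonzero integral class $v$ orthogonal to all of them. Then
$[\rho]\mapsto\det\rho(v)$ is a nonconstant invariant function. In
particular Theorem~\ref{thm-B} needs $b_1(Z)=0$, as is observed in
\cite{banerjee}. On the other hand, the standard curves
$a_1,b_1,\dots,a_g,b_g$ span $H$ but have a disconnected graph. Their
twists preserve the function $\tr\rho(a_1b_1a_1^{-1}b_1^{-1})$, which is
nonconstant for $n\geq 2$. We make no claim about genus two.

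\subsection{Analytic density}

The existence of an orbit which lies in no proper closed analytic subset
is the property called {\bf AGZD3} in \cite[Section 2.1]{kps}. It is among
the properties asked about there, for monodromy of finite index and for
sufficiently ample pencils. The proofs above establish it under the
hypotheses of either Theorem~\ref{thm-A} or Theorem~\ref{thm-B}, and the
orbit can be taken to be that of a unitary representation.

\end{document}
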